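\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\title{Saddle points of the Koba--Nielsen energy on the moduli space of pointed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Def}{Definition}[section]
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Pro}[Def]{Proposition}

\begin{document}
\begin{abstract}
The high-energy decay of an $n$-point string amplitude in genus $g$ is governed by the critical values of the Koba--Nielsen energy on $\mathcal{M}_{g,n}$. We prove that every critical value is at least $2W/(2g-2+n)$, where $W$ is an explicit function of the momenta, and we classify the cases of equality. The bound holds for all $g$ and $n$, in every spacetime dimension, and also for complex saddle points. Its constant is optimal for all $g$ and all even $n$. We also show that for all $n\geq 5$ and $g \geq 1$, on an open set of momenta, the branched covers of Gross and Mende are not the saddle points of least energy.
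\end{abstract}

\maketitle

\section{Introduction}
In \cite{gm1,gm2}, Gross and Mende study closed string amplitudes at high energy and fixed angles through the critical points of a function on the moduli space $\mathcal{M}_{g,n}$. Let $V$ be a real vector space of dimension $D \geq 3$ with a symmetric form $\la\,,\ra$ of signature $(D-1,1)$, extended bilinearly to $V_\CC$. By \emph{momenta} we mean a tuple $k=(k_1,\ldots,k_n)$ of nonzero null vectors in $V$, not all parallel, with $\sum_i k_i=0$. The \emph{Koba--Nielsen energy} of a pointed curve $(C,p)=(C,p_1,\ldots,p_n)$ is
\[E_k(C,p)=-\sum_{i<j}\la k_i,k_j\ra\, G(p_i,p_j),\]
where $G(x,y)\sim\log|x-y|^2$ is the symmetric Green function of a smooth volume form on $C$. The choice of volume form does not affect $E_k$.

The map $X=\sum_i k_i G(\,\cdot\,,p_i)$ from $C\setminus\{p_1,\ldots,p_n\}$ to $V$ is harmonic. The point $(C,p)$ is critical for $E_k$ if and only if $\la\partial X,\partial X\ra=0$, that is, if and only if $X$ is a (possibly singular) minimal surface. Such a \emph{saddle point} enters the amplitude with the weight $\exp(-\alpha' E_k/2)$. The basic problem is therefore to find out how small a critical value can be.

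The following is known about this problem.
\begin{itemize}
 \item Take a saddle point of genus $0$ with energy $E_0$, and a cover of degree $N$ which is totally ramified over the $n$ markings and unramified elsewhere. This is a saddle point of genus $(N-1)(n-2)/2$ with energy $E_0/N$. Gross and Mende proposed the cyclic covers of this kind as the saddle points of least energy. See \cite[Appendix B]{maity} for an account of the proposal for general $n$.
 \item For $n=4$, numerical evidence in genus $1$ is given in \cite{bem}. The recent preprint \cite[Appendix C]{summing} shows that for $n=4$ the saddle points of least action, real or complex, are given by covers of the saddle point of genus $0$.
\end{itemize}
For $n\geq5$ we are not aware of any comparable lower bound, even in genus $0$.

To state our result, put
\[W(k)=-\sum_{i<j}\la k_i,k_j\ra\log|\la k_i,k_j\ra|,\]
with $0\log0=0$. Up to a constant factor, this is the massless limit of Weinberg's soft graviton exponent \cite{weinberg}. It is nonnegative, and it is positive if no two momenta are parallel (Lemma \ref{Lem:W}).

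\begin{Def}
A \emph{null differential of type $k$} on $(C,p)$ is a $V_\CC$-valued meromorphic $1$-form $P$ with $\la P,P\ra=0$ whose only poles are simple poles at the $p_i$ with residues $k_i$. It is a \emph{covering differential} if $P=f^*P_0$, where $P_0$ is a null differential on $\PP^1$ with four poles and $f:C\to\PP^1$ is unramified over the complement of these poles.
\end{Def}

The energy $E_k$ has a complexification $S_k$, which we recall in the appendix. Its critical points are called \emph{complex saddle points}, and each of them determines two null differentials $P,P'$ of type $k$.

\begin{Theo}\label{Theo:main}
For all $g$, $n$, $D$ and all momenta $k$, every critical point $(C,p)$ of $E_k$ on $\mathcal{M}_{g,n}$ satisfies
\[E_k(C,p)\geq\frac{2\,W(k)}{2g-2+n}.\]
Equality holds if and only if $\partial X$ is a covering differential. The same bound holds for $\re S_k$ at every complex saddle point, with equality if and only if $P$ and $P'$ are both covering differentials.
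\end{Theo}

For $n=4$ we have $W=s\log|s|+t\log|t|+u\log|u|$ in Mandelstam variables, and the bound is the value $W/(g+1)$ of Gross and Mende.

The heart of the proof is an inequality for null differentials in which no condition on the periods is imposed. Define the \emph{area} of $P$ by
\[A(P)=\frac{\ii}{4\pi}\int_C\la P\wedge\overline P\ra.\]

\begin{Pro}\label{Pro:area}
Every null differential $P$ of type $k$ on a curve of genus $g$ satisfies
\[(2g-2+n)\,A(P)\geq 2\,W(k),\]
with equality if and only if $P$ is a covering differential.
\end{Pro}

The argument of \cite{summing} starts from the fact that four momenta span at most three dimensions, so that $\partial X$ maps $C$ onto a conic. For general $n$ and $D$ there is no such covering map. We replace it by the correspondence $\la P(x),P(y)\ra=0$ in $C\times C$. On this curve the difference $P(x)-P(y)$ is null again. Its area is nonnegative, and we compute it by Abel's theorem.

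In Section \ref{Sect:covers} we compare Theorem \ref{Theo:main} with the proposal of Gross and Mende. We first show that covering differentials give nondegenerate critical points of Morse index $2g-3+n$. This has two consequences.
\begin{itemize}
 \item For all $g\geq0$ and all even $n\geq4$, the constant in Theorem \ref{Theo:main} is optimal, even if no two momenta are allowed to be parallel (see Corollary \ref{Cor:sharp}).
 \item For all $g\geq1$, $n\geq5$ and $D\geq4$, there is a nonempty open set of momenta for which some saddle point has smaller energy than every cover of a saddle point of genus $0$ (see Theorem \ref{Theo:lower}). So the proposal is false for more than four points.
\end{itemize}
For $n\geq5$ we do not determine the least critical value at each individual $k$. We also leave aside the question of which saddle points lie on the integration cycle of the amplitude.

The appendix derives the standard variational formulas for $E_k$ and $S_k$ from the Riemann bilinear relations. They are what reduces Theorem \ref{Theo:main} to Proposition \ref{Pro:area}.

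\section{Area estimates}
Fix momenta $k$. We use repeatedly that two nonzero real null vectors are orthogonal if and only if they are parallel.

Let $P$ be any $V_\CC$-valued $1$-form whose only poles are simple poles with residues $k_i$, and write $P=\phi\,dw$ in a local coordinate. Near a pole we have $\la\phi,\overline\phi\ra=O(1/|w|)$, because $k_i$ is real and null. So the integral $A(P)$ converges absolutely.

By Corollary \ref{Cor:saddle}, at a critical point of $E_k$ the form $\partial X$ is a null differential and $E_k=A(\partial X)$. At a complex saddle point the same corollary gives $\re S_k=\frac12(A(P)+A(P'))$. Thus Proposition \ref{Pro:area} implies Theorem \ref{Theo:main}. The rest of this section proves the proposition. We begin with two elementary positivity statements.

\begin{Lem}\label{Lem:W}
Choose a splitting $V=\RR\oplus\RR^{D-1}$ into time and space, and write $k_i=\lambda_i(1,u_i)$ with unit vectors $u_i$. Then
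\[W(k)=\frac12\sum_{l\geq2}\frac{1}{l(l-1)}\Big\|\sum_i\lambda_i\,u_i^{\otimes l}\Big\|^2.\]
In particular, $W(k)$ is a quadratic function of the measure $\sum_i\lambda_i\delta_{u_i}$. It is nonnegative and vanishes only if this measure is zero.
\end{Lem}
\begin{proof}
With $c_{ij}=u_i\cdot u_j$ we have $\la k_i,k_j\ra=-\lambda_i\lambda_j(1-c_{ij})$. Since $\sum_jk_j=0$, the terms $\log|\lambda_i|$ drop out of $W$, and so
\[W(k)=\frac12\sum_{i,j}\lambda_i\lambda_j(1-c_{ij})\log(1-c_{ij}).\]
On $[-1,1]$ we have $(1-c)\log(1-c)=-c+\sum_{l\geq2}c^l/(l(l-1))$. The linear term contributes nothing, as $\sum_i\lambda_iu_i=0$. This gives the formula. If $W(k)=0$, then all moments of the measure vanish, so the measure is zero.
\end{proof}

\begin{Lem}\label{Lem:null}
If $v\in V_\CC$ and $\la v,v\ra=0$, then $\la v,\overline v\ra\geq0$. Equality holds only if $v$ is a complex multiple of a real null vector.
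\end{Lem}
\begin{proof}
Write $v=a+\ii b$. Then $\la a,a\ra=\la b,b\ra$ and $\la a,b\ra=0$, and $\la v,\overline v\ra=2\la a,a\ra$. Two timelike vectors are never orthogonal, so $\la a,a\ra\geq0$. If $\la a,a\ra=0$, then $a$ and $b$ are orthogonal null vectors, hence linearly dependent.
\end{proof}

Now let $P$ be a null differential of type $k$. Its \emph{Gauss map} is
\[\gamma=[P]:C\to\PP(V_\CC).\]
We have $\gamma(p_i)=[k_i]$, so $\gamma$ is not constant. A nonconstant holomorphic map cannot take all its values in $\PP(V)$. Hence Lemma \ref{Lem:null} gives $A(P)>0$.

Let $D_0$ be the divisor of common zeros of the components of $P$, and put
\[L=\omega_C\Big(\sum_ip_i-D_0\Big),\qquad d=\deg L\leq2g-2+n.\]
Then $P$ defines a nowhere vanishing section $\sigma$ of $L\otimes V_\CC$. Consider the section
\[h(x,y)=\la\sigma(x),\sigma(y)\ra\]
of $L\boxtimes L$ on $C\times C$. For each $i$ there is a $j$ with $\la k_i,k_j\ra\neq0$. So neither $h$ nor any of the sections $\la k_i,\sigma\ra$ vanishes identically. Since $h$ is symmetric and vanishes on the diagonal $\Delta$, it vanishes there to order at least $2$.

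Let $Z$ be the disjoint union of the normalizations of those components of $\operatorname{div}(h)$ which are not fibres of either projection. We repeat each component according to its multiplicity. By symmetry, the two projections $\pi_1,\pi_2:Z\to C$ have the same degree $d'$, and
\[2\leq d'\leq d\leq 2g-2+n.\]
Put $P_1=\pi_1^*P$ and $P_2=\pi_2^*P$. By construction,
\begin{equation}\label{eqn:isotropic}
\la P_1,P_1\ra=\la P_1,P_2\ra=\la P_2,P_2\ra=0.
\end{equation}

The next lemma is an instance of Abel's theorem for differentials of the third kind.

\begin{Lem}\label{Lem:trace}
The trace of $P_2$ under $\pi_1$ is
\[T=\sum_ik_i\,d\log\la k_i,\sigma\ra.\]
The right hand side does not depend on the local trivialization of $L$.
\end{Lem}
\begin{proof}
The last statement follows from $\sum_ik_i=0$. Let $x$ be a coordinate near a general point of $C$, and trivialize $L$ there. The zeros of $h(x,\cdot\,)$ are holomorphic functions $y_a(x)$ with constant multiplicities $m_a$, and they avoid the $p_i$. For fixed $x$, the quotient $\partial_xh(x,y)/h(x,y)$ is a meromorphic function of $y\in C$. Its polar part at $y_a$ is $-m_ay_a'(x)/(y-y_a)$. Multiply it by $P(y)$ and apply the residue theorem. This gives
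\[-\sum_am_a\,y_a^*P+\sum_ik_i\,d\log\la k_i,\sigma(x)\ra=0.\]
The constant $y_a$ contribute nothing to the first sum. The others are the sheets of $\pi_1$, so $\sum_a m_a\,y_a^*P$ is the trace of $P_2$.
\end{proof}

\begin{Lem}\label{Lem:identity}
The form $\Theta=P_1-P_2$ satisfies
\begin{equation}\label{eqn:identity}
d'A(P)-2W(k)=\frac{\ii}{8\pi}\int_Z\la\Theta\wedge\overline\Theta\ra,
\end{equation}
and $\ii\la\Theta\wedge\overline\Theta\ra$ is pointwise nonnegative.
\end{Lem}
\begin{proof}
By (\ref{eqn:isotropic}), at each point of $Z$ away from the poles, every linear combination of $P_1$ and $P_2$ is null. By Lemma \ref{Lem:null}, the hermitian form $\la v,\overline v\ra$ is positive semidefinite on their span. This proves the last statement. By the Cauchy--Schwarz inequality, it also shows that
\[I=\frac{\ii}{4\pi}\int_Z\la P_2\wedge\overline{P_1}\ra\]
converges absolutely. The right hand side of (\ref{eqn:identity}) equals $d'A(P)-\re I$, so it remains to show that $I=2W(k)$.

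The function
\[Y=\sum_ik_i\log|\la k_i,\sigma\ra|^2\]
is well defined outside a finite subset of $C$ and has logarithmic singularities. It satisfies $\partial Y=T$. By Lemma \ref{Lem:trace},
\[I=\frac{\ii}{4\pi}\int_C\la T\wedge\overline P\ra=\frac{\ii}{4\pi}\int_Cd\la Y,\overline P\ra.\]
Remove discs of radius $r$ around the singularities of $Y$ and around the $p_j$, and apply Stokes' theorem. A point which is not a pole of $P$ contributes $O(r\log r)$.

Near $p_j$ we have $\overline P=k_j\,d\overline w/\overline w+O(1)\,d\overline w$, and the second term again contributes $O(r\log r)$. Trivialize $L$ so that $\sigma(p_j)=k_j$. The summands of $Y$ which are singular at $p_j$ are exactly those with $\la k_i,k_j\ra=0$. So $\la Y,k_j\ra$ is continuous at $p_j$, with value
\[y_j=\sum_i\la k_i,k_j\ra\log|\la k_i,k_j\ra|^2.\]
The circle around $p_j$ is traversed clockwise, so its contribution tends to $2\pi\ii\,y_j$. Since $\sum_jy_j=-4W(k)$, we obtain $I=2W(k)$.
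\end{proof}

As $A(P)>0$ and $d'\leq2g-2+n$, Lemma \ref{Lem:identity} proves the inequality in Proposition \ref{Pro:area}. We turn to the case of equality.

\begin{Lem}\label{Lem:cover}
Let $P_0$ be a null differential on $\PP^1$ of type $\kappa=(\kappa_1,\ldots,\kappa_4)$. Then its Gauss map is injective, no two $\kappa_j$ are parallel, and $A(P_0)=W(\kappa)$. Every covering differential attains equality in Proposition \ref{Pro:area}.
\end{Lem}
\begin{proof}
For $P_0$ we have $2\leq d'\leq d\leq2$, so $\operatorname{div}(h)=2\Delta$. Since $\gamma(x)=\gamma(y)$ implies $h(x,y)=0$, the Gauss map is injective. In particular the points $[\kappa_j]$ are distinct. Moreover $\Theta=0$, and (\ref{eqn:identity}) gives $A(P_0)=W(\kappa)$.

Let $P=f^*P_0$ be a covering differential with $\deg f=N$. Then $A(P)=NW(\kappa)$, and $2g-2+n=2N$ by the Riemann--Hurwitz formula. The residues of $P$ over the $j$th pole are multiples of $\kappa_j$ with sum $N\kappa_j$. So $W(k)=N^2W(\kappa)$ by Lemma \ref{Lem:W}, and equality follows.
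\end{proof}

The following lemma completes the proof of Proposition \ref{Pro:area}.

\begin{Lem}\label{Lem:equality}
If $(2g-2+n)A(P)=2W(k)$, then $P$ is a covering differential.
\end{Lem}
\begin{proof}
By Lemma \ref{Lem:identity} we have $d'=d=2g-2+n$ and $\la\Theta\wedge\overline\Theta\ra=0$. In particular $P$ has no zeros and $\operatorname{div}(h)$ contains no fibres.

We first show that $\Theta=0$. Suppose that $\Theta\neq0$ on some component of $Z$. By Lemma \ref{Lem:null}, the holomorphic map $[\Theta]$ takes its values in $\PP(V)$, so it is constant. Thus $\Theta=\xi\,\theta$ for a real null vector $\xi\neq0$ and a nonzero $1$-form $\theta$. From $\la\Theta,P_1\ra=0$ we get $\la\xi,P\ra=0$. Taking residues, we see that all $k_i$ are parallel to $\xi$, which is excluded.

So $P_1=P_2$, and $h(x,y)=0$ holds if and only if $\gamma(x)=\gamma(y)$. Write $\gamma=\gamma_0\circ f$, where $f:C\to C_0$ maps onto the normalization of $\gamma(C)$. Then $L$, $\sigma$ and $h$ are pulled back from the corresponding objects $L_0$, $\sigma_0$ and $h_0$ for $\gamma_0$. Let $m=\deg L_0$. Since $\gamma_0$ is birational onto its image, the divisor of $h_0$ is $m$ times the diagonal of $C_0$. The number $m$ is even, as $h_0$ is symmetric. We have $\mathcal{O}_{C_0}(mx)\cong L_0$ for all $x\in C_0$, which forces $C_0=\PP^1$.

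The equality $P_1=P_2$ holds on $C\times_{C_0}C$. It says that all local sections of $f$ pull $P$ back to the same form. Hence $P=f^*P_0$ for a null differential $P_0$ on $\PP^1$. Let $z_1,\ldots,z_r$ be its poles and $\kappa_1,\ldots,\kappa_r$ its residues, which are real null vectors. Since $P$ has no zeros, $P_0$ has no zeros and $f$ is unramified away from the poles. Comparing degrees gives $m=r-2$. It remains to show that $m=2$.

Choose the coordinate on $\PP^1$ with $z_r=\infty$. Then $\sigma_0(z)$ is a $V_\CC$-valued polynomial of degree $m$ whose leading coefficient is a multiple of $\kappa_r$, and
\[\la\sigma_0(z),\sigma_0(z')\ra=c\,(z-z')^m\]
with $c\neq0$. So $\la\sigma_0(z),\kappa_r\ra$ is a nonzero constant, which we normalize to be $1$. For $j<r$, the vector $\sigma_0(z_j)=\kappa_j/\la\kappa_j,\kappa_r\ra$ is then real. The differences of these vectors lie in $\kappa_r^\perp\subset V$. On this subspace the form is positive semidefinite and defines a seminorm, for which
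\[\|\sigma_0(z_i)-\sigma_0(z_j)\|^2=2|c|\,|z_i-z_j|^m.\]
Therefore $|z_i-z_j|^{m/2}$ satisfies the triangle inequality on the $m+1$ points $z_1,\ldots,z_{r-1}$.

Suppose that $m\geq4$. Among any five points in the plane, there are three points $z,z',z''$ forming an angle greater than $\pi/2$ at $z'$. Indeed, either the five points form a convex pentagon, or one of them lies in the convex hull of three others. Then $|z-z''|^2>|z-z'|^2+|z'-z''|^2$. Raising this to the power $m/4\geq1$ contradicts the triangle inequality above. So $m=2$ and $r=4$.
\end{proof}

\section{Relation to the Gross--Mende covers}\label{Sect:covers}
A form pulled back from a null differential on $\PP^1$ has purely imaginary periods. So it equals $\partial X$ and defines a saddle point. We now study $E_k$ near the saddle points given by covering differentials, and then vary the momenta.

\subsection{The Hessian at a covering differential}\label{Sect:Hessian}
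Let $\kappa_1,\ldots,\kappa_4$ be momenta, no two of which are parallel. Any three of them have nonzero Gram determinant, so they span a subspace $V_0\subset V$ of signature $(2,1)$. We identify $V_0$ with $\RR^3$, equipped with the form
\[\la a,b\ra=2a_1b_1-a_0b_2-a_2b_0.\]
The null conic is parametrized by $\nu(z)=(1,z,z^2)$, and $\la\nu(z),\nu(z')\ra=-(z-z')^2$. In particular, real translations of $z$ are induced by isometries of $V_0$.

We may assume that $\kappa_j=\epsilon_j\nu(z_j)$ with distinct $z_j\in\RR$. The condition $\sum_j\kappa_j=0$ gives
\[\omega_0:=\sum_j\frac{\epsilon_j\,dz}{z-z_j}=\frac{c\,dz}{\prod_j(z-z_j)}\]
for some $c\neq0$. So $P_0=\nu(z)\,\omega_0$ is a null differential of type $\kappa$. By Lemma \ref{Lem:cover}, every null differential of type $\kappa$ on $\PP^1$ takes this form when its Gauss map is used as the coordinate.

\begin{Pro}\label{Pro:Morse}
Let $P=f^*P_0$ be a covering differential of type $k$ on $(C,p)$. Then $(C,p)$ is a nondegenerate critical point of $E_k$ of Morse index $2g-3+n$.
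\end{Pro}

For $n=4$, fluctuation determinants at these points appear in the physics literature (see for instance \cite{bem} for genus $1$), and we do not claim nondegeneracy as new in that case. The positivity used in the proof is a variant of the one in Faltings' work on real projective structures \cite{faltings}. The idea of reading off a Morse index from a hermitian form on periods is due to Ejiri in the case of minimal surfaces in flat tori, see \cite{es}. We describe first order deformations of a differential by Lie derivatives, as in \cite{polishchuk,schmitt}.

Since $E_k$ depends only on the numbers $\la k_i,k_j\ra$, we may assume $V=V_0$ in the proof. We use the notation of the appendix. Thus $F(\tau,\ell)$ is the holomorphic action on $\mathcal{T}\times V_\CC^g$, and $2\pi\ii\ell$ and $B$ are the $a$- and $b$-periods of $P(\tau,\ell)$. Let $(\tau,\ell)$ be the point corresponding to $P$, and let $H=T_\tau\mathcal{T}$.

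\begin{Lem}\label{Lem:positive}
Let $(\dot\tau,\dot\ell)\in H\oplus V_\CC^g$ be a nonzero tangent vector along which $\la P,P\ra$ vanishes to first order. Then $\re\la\dot B,\overline{\dot\ell}\ra<0$.
\end{Lem}
\begin{proof}
The tangent vector gives a deformation $(C_\varepsilon,p_\varepsilon,P_\varepsilon)$ over $\CC[\varepsilon]/(\varepsilon^2)$ with constant residues and $\la P_\varepsilon,P_\varepsilon\ra=0$. The section $P$ of $\omega_C(\sum_ip_i)\otimes V_\CC$ vanishes nowhere. So $P_\varepsilon$ defines a morphism $f_\varepsilon$ from $C_\varepsilon$ to the conic, which deforms $f$. The images of the markings do not move, because the residues are constant.

On $U=C\setminus\{p_1,\ldots,p_n\}$ the map $f$ is \'etale. Hence the deformation of $U$ has a unique trivialization in which $f_\varepsilon=f$. In it we have $P_\varepsilon=P+\varepsilon R$, where $R=\nu(f)\rho$ is a holomorphic $V_\CC$-valued form on $U$. The $a$- and $b$-periods of $R$ are $2\pi\ii\dot\ell$ and $\dot B$, and its residues vanish.

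We estimate $R$ near a marking $p_i$. After a real translation of $z$, we have $f=w^e$ in a local coordinate $w$ at $p_i$. Trivialize the deformation near $p_i$ so that the marking stays at $w=0$. Then
\[f_\varepsilon=w^e+\varepsilon a(w),\qquad P_\varepsilon=\nu(f_\varepsilon)(\omega+\varepsilon\beta).\]
Here $a(0)=0$, the form $\omega=f^*\omega_0$ has a simple pole, and $\beta$ is holomorphic. The two trivializations differ by the vector field $v=(a/f')\,\partial_w$, which has order at least $2-e$. Therefore
\begin{equation}\label{eqn:Lie}
\rho=\beta-L_v\omega=\beta-d(\iota_v\omega).
\end{equation}
So the three components of $R=(\rho,w^e\rho,w^{2e}\rho)$ have orders at least $-e$, $0$ and $e$. Let $\Psi$ be the local primitive of $R$ without constant term. Its components have orders at least $1-e$, $1$ and $e+1$. By the formula for the bilinear form, $\la R\wedge\overline R\ra$ is bounded and $\la\Psi,\overline R\ra=O(|w|)\,d\overline w$. Adding a constant to $\Psi$ does not change the integral of $\la\Psi,\overline R\ra$ around $p_i$, as $R$ has no residue.

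It follows that the markings contribute nothing to the Riemann bilinear relation for $R$ and $\overline R$. This relation reads
\[\frac{\ii}{4\pi}\int_C\la R\wedge\overline R\ra=-\re\la\dot B,\overline{\dot\ell}\ra.\]
Since $\la\nu(f),\overline{\nu(f)}\ra=4(\im f)^2$, the left hand side is positive unless $R=0$.

Suppose that $R=0$. Then $\dot\ell=0$. By (\ref{eqn:Lie}), the function $\iota_v\omega$ is holomorphic at each $p_i$, so $v$ is holomorphic and vanishes there. Hence the trivialization over $U$ extends to the pointed curve, and $\dot\tau=0$. This contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pro:Morse}]
By Proposition \ref{Pro:variation}, the derivative $\partial_\tau F$ is the cotangent vector given by $\la P,P\ra$, and $\partial_\ell F=-2B$. As $\partial_\tau F$ vanishes at our point, the complex Hessian $Q$ of $F$ is a well defined symmetric form on $H\oplus V_\CC^g$. Let $\Lambda$ be the $Q$-orthogonal of $H$. It consists of the tangent vectors along which $\la P,P\ra$ vanishes to first order.

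By Lemma \ref{Lem:positive}, we have $\Lambda\cap H=0$. So $Q|_H$ is nondegenerate and $\Lambda$ is a complement of $H$. Let $\Lambda_\RR\subset\Lambda$ be the real subspace on which $\dot\ell$ is real. Then
\[H\oplus V^g=H\oplus\Lambda_\RR\]
is an orthogonal decomposition for $\re Q$. On $H$, the form $\re Q$ is the real part of a nondegenerate complex quadratic form, so it is nondegenerate of index $3g-3+n$. On $\Lambda_\RR$ it equals $-2\re\la\dot B,\dot\ell\ra$, which is positive definite by Lemma \ref{Lem:positive}. Thus the Hessian of $\re F$ on $\mathcal{T}\times V^g$ is nondegenerate of index $3g-3+n$.

By Corollary \ref{Cor:saddle}, its restriction to $V^g$ is nondegenerate of index $g$, and $E_k$ is obtained from $\re F$ by taking the critical value in the variable $\ell$. So the Hessian of $E_k$ is the Schur complement of this block. It is nondegenerate of index $(3g-3+n)-g$.
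\end{proof}

\subsection{Optimality of the constant}
\begin{Cor}\label{Cor:sharp}
Let $g\geq0$ and let $n\geq4$ be even. Then equality occurs in Theorem \ref{Theo:main} for suitable momenta. Moreover, the constant $2/(2g-2+n)$ cannot be increased if we only allow momenta no two of which are parallel.
\end{Cor}
\begin{proof}
Let $N=g-1+n/2$. In the symmetric group $S_N$, let $s_1$ be an $N$-cycle and let $s_2$ be a cycle of length $g+1$. The tuple $(s_1,s_1^{-1},s_2,s_2^{-1})$ defines a connected cover $f:C\to\PP^1$ which is unramified outside $z_1,\ldots,z_4$. These points have $2+2(N-g)=n$ preimages, so $C$ has genus $g$. The covering differential $f^*P_0$ gives equality.

Write its residues as $k_i=\epsilon_i'\nu(x_i)$. Move the $x_i$ to distinct nearby real numbers. We can restore the condition $\sum_ik_i=0$ by a small change of three of the $\epsilon_i'$, chosen over three different $z_j$. By Proposition \ref{Pro:Morse}, the critical point persists under this perturbation. Both its energy and $W(k)$ vary continuously.
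\end{proof}

\subsection{Saddle points below the covers}
We call a saddle point a \emph{cover of a tree saddle} if $\partial X$ is the pullback of a null differential on $\PP^1$ under some map $f:C\to\PP^1$. This includes the saddle points of Gross and Mende.

\begin{Theo}\label{Theo:lower}
Let $g\geq1$, $n\geq5$ and $D\geq4$. There is a nonempty open set of momenta $k$ for which $E_k$ has a critical point on $\mathcal{M}_{g,n}$ of smaller energy than every cover of a tree saddle in $\mathcal{M}_{g,n}$.
\end{Theo}
\begin{proof}
Fix $\kappa$, $V_0$ and $P_0$ as in Section \ref{Sect:Hessian}, and put $W_0=W(\kappa)>0$. We consider momenta $k$ close to $(\kappa_1,\ldots,\kappa_4,0,\ldots,0)$, no two of which are parallel.

We first bound the energy of the covers from below. Write $\partial X=\frac1Nf^*P^{\mathrm{tree}}$, where $N=\deg f$. The residues of $\partial X$ at points in one fibre of $f$ are parallel. So each pole of $P^{\mathrm{tree}}$ has exactly one preimage, and $P^{\mathrm{tree}}$ has type $k$. By the Riemann--Hurwitz formula,
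\[N\leq N_0:=\frac{2g-2+n}{n-2}<g+1.\]
The energy of the cover is $A(P^{\mathrm{tree}})/N$.

We claim that $\liminf A(P^{\mathrm{tree}})\geq W_0$ along any sequence of null differentials on $\PP^1$ whose types converge to $(\kappa,0,\ldots,0)$. Fix the first three poles by a M\"obius transformation. Pass to a subsequence along which all poles converge, and choose the coordinate so that the limits $x_i$ are finite. Away from the $x_i$, the differentials converge to
\[P^\infty=\sum_{j=1}^4\frac{\kappa_j\,dz}{z-x_j},\]
so $\la P^\infty,P^\infty\ra=0$. The vectors $\kappa_j+\kappa_4$ for $j\leq3$ are not null, so $x_4$ is different from $x_1,x_2,x_3$. Then $A(P^\infty)=W_0$ by Lemma \ref{Lem:cover}. The area integrands are nonnegative, so the claim follows from Fatou's lemma.

Choose $c_0$ with $W_0/(g+1)<c_0<W_0/N_0$. We have shown that for $k$ in a neighbourhood of $(\kappa,0,\ldots,0)$, with no two momenta parallel, all covers of tree saddles have energy greater than $c_0$.

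Next we construct a critical point of energy less than $c_0$. Let $(C,p_1,\ldots,p_4)$ be the smooth model of the curve
\[y^{g+1}=\frac{(z-z_1)(z-z_2)}{(z-z_3)(z-z_4)},\]
marked at the four ramification points of $f=z$. It has genus $g$. The covering differential $P=\frac1{g+1}f^*P_0$ has type $\kappa$. So this curve is a nondegenerate critical point of $E_\kappa$ with energy $W_0/(g+1)$.

Choose distinct points $\zeta_5,\ldots,\zeta_n$ in the upper half plane, and points $x_a\in f^{-1}(\zeta_a)$. The vector $q_a'=(1,\re\zeta_a,|\zeta_a|^2)\in V_0$ is timelike and satisfies
\[\la q_a',\nu(z)\ra=-(z-\zeta_a)(z-\overline{\zeta_a}).\]
As $D\geq4$, we can add a vector of $V_0^\perp$ to $q_a'$ to obtain a null vector $q_a$. The form $\la q_a,P\ra$ has a simple zero at $x_a$. So the harmonic function $\la q_a,X\ra$ has a nondegenerate critical point at $x_a$.

Since $\kappa_1^\perp+\kappa_2^\perp=V$, there are smooth families of null vectors $k_1(t),k_2(t)$ with $k_j(0)=\kappa_j$ such that
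\[k(t)=\big(k_1(t),k_2(t),\kappa_3,\kappa_4,tq_5,\ldots,tq_n\big)\]
has sum zero. For small $t\neq0$, no two of these momenta are parallel. Near $(C,p_1,\ldots,p_4,x_5,\ldots,x_n)$, use coordinates $(\tau,p_5,\ldots,p_n)$, where $\tau$ is a coordinate on the Teichm\"uller space of four-pointed curves. Directly from the definition of the energy,
\[E_{k(t)}=E_\kappa(\tau)+t\Big(\psi(\tau)-\sum_{a=5}^n\la q_a,X_\tau(p_a)\ra\Big)+O(t^2).\]
Here $\psi$ is a smooth function and $X_\tau$ is the harmonic map for the momenta $\kappa$. Thus the equations
\[\partial_\tau E_{k(t)}=0,\qquad t^{-1}\partial_{p_a}E_{k(t)}=0\quad(a=5,\ldots,n)\]
extend smoothly to $t=0$. Our point solves them for $t=0$. Their Jacobian there is block triangular, and its diagonal blocks are the Hessians of $E_\kappa$ and of the functions $-\la q_a,X\ra$. These are invertible.

By the implicit function theorem, $E_{k(t)}$ has a nondegenerate critical point for small $t\neq0$, and its energy tends to $W_0/(g+1)$ as $t\to0$. Fix a small $t\neq0$ for which this energy is less than $c_0$. The critical point and this inequality persist for all momenta near $k(t)$.
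\end{proof}

\subsection{Examples}
\subsubsection{Genus 0}
The critical points of $E_k$ on $\mathcal{M}_{0,n}$ are the solutions of the scattering equations
\[\sum_{j\neq i}\frac{\la k_i,k_j\ra}{z_i-z_j}=0\qquad(i=1,\ldots,n),\]
see \cite{chy}. Theorem \ref{Theo:main} says that every complex solution satisfies
\[\prod_{i<j}|z_i-z_j|^{(n-2)\la k_i,k_j\ra}\leq\prod_{i<j}|\la k_i,k_j\ra|^{\la k_i,k_j\ra}.\]

\subsubsection{Dimension 4}
Let $D=4$ and suppose that no two momenta are parallel. Stereographic projection of their directions gives distinct points $z_i\in\CC$ and real numbers $\epsilon_i$ with
\[\la k_i,k_j\ra=-\epsilon_i\epsilon_j|z_i-z_j|^2,\qquad\sum_j\epsilon_j=\sum_j\epsilon_jz_j=0.\]
As observed by Fairlie and Roberts (see \cite{fairlie}), these $z_i$ solve the scattering equations. The energy of this solution is $W(k)$. Its covers of degree $N$, totally ramified over the markings and unramified elsewhere, have energy $W(k)/N$ and satisfy $2g-2+n=N(n-2)$. In these genera, the infimum of the critical values of $E_k$ therefore lies between
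\[\frac{2\,W(k)}{2g-2+n}\qquad\text{and}\qquad\frac{(n-2)\,W(k)}{2g-2+n}.\]

\begin{appendix}
\section{Variation of the action}
The formulas below are a form of the holomorphic factorization at fixed loop momenta, which is standard in string theory (see \cite{dp}). We include a proof in order to fix all signs.

Let $(\Sigma,p)$ be a closed oriented surface of genus $g$ with $n$ markings, and let $\mathcal{T}$ be its Teichm\"uller space. Critical points on $\mathcal{M}_{g,n}$ are always understood in the orbifold sense, that is, on $\mathcal{T}$. Cut $\Sigma$ into a polygon along a canonical system of loops $a_j,b_j$ avoiding the markings. Join one corner of the polygon to the $p_i$ by arcs $c_i$ which are otherwise disjoint. On $V_\CC^g$ we write $\la\,,\ra$ for the sum of the forms on the $g$ factors.

For $\tau\in\mathcal{T}$ and $\ell\in V_\CC^g$, there is a unique $V_\CC$-valued meromorphic $1$-form $P=P(\tau,\ell)$ with $\int_{a_j}P=2\pi\ii\ell_j$ whose only poles are simple poles at the $p_i$ with residues $k_i$. Put
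\[B_j=\int_{b_j}P,\qquad J=\sum_i\int_{c_i}\la k_i,P\ra,\qquad F(\tau,\ell)=-J-\la\ell,B\ra.\]
The form $\la k_i,P\ra$ is regular at $p_i$, because $k_i$ is null. Moving the common initial point of the arcs does not change $J$, because $\sum_ik_i=0$. So $F$ is a well defined holomorphic function on $\mathcal{T}\times V_\CC^g$. The quadratic differential $\la P,P\ra$ has at most simple poles, so it is a cotangent vector to $\mathcal{T}$.

\begin{Pro}\label{Pro:variation}
Let $(\dot\tau,\dot\ell)$ be a tangent vector, where $\dot\tau$ is represented by a smooth Beltrami differential $\mu$ vanishing near the markings. Writing $P=\phi\,dw$ and $w=x+\ii y$, we have
\begin{equation}\label{eqn:dF}
\dot F=-2\la B,\dot\ell\ra+\frac1\pi\int_\Sigma\mu\,\la\phi,\phi\ra\,dx\,dy.
\end{equation}
Moreover,
\begin{equation}\label{eqn:AF}
A(P)=\re F-2\la\im\ell,\im B\ra.
\end{equation}
\end{Pro}
\begin{proof}
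Let $\eta$ be a closed $V_\CC$-valued $1$-form on $\Sigma$ which is either smooth or equal to $P+\overline P$. In both cases $\eta$ has a single-valued primitive $\Psi$ on the polygon with the markings removed. In the second case, $\Psi-k_i\log|w|^2$ is smooth at $p_i$. The logarithmic term does not contribute to the limit of $\oint\la\Psi,P\ra$ around $p_i$, since $\la k_i,P\ra$ is regular there. Stokes' theorem for $\la\Psi,P\ra$ therefore gives
\begin{equation}\label{eqn:bilinear}
\int_\Sigma\la\eta\wedge P\ra=\Big\la\int_a\eta,B\Big\ra-2\pi\ii\Big\la\int_b\eta,\ell\Big\ra-2\pi\ii\sum_i\int_{c_i}\la k_i,\eta\ra.
\end{equation}

First take $\eta=\dot P$. This form is smooth, because the residues are fixed and the complex structure does not vary near the markings. Its $(0,1)$-part is $\mu\phi\,d\overline w$. Then (\ref{eqn:bilinear}) becomes
\[2\ii\int_\Sigma\mu\la\phi,\phi\ra\,dx\,dy=2\pi\ii\big(\la\dot\ell,B\ra-\la\dot B,\ell\ra-\dot J\big)=2\pi\ii\big(\dot F+2\la\dot\ell,B\ra\big),\]
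which is (\ref{eqn:dF}).

Next take $\eta=P+\overline P$. Then (\ref{eqn:bilinear}) becomes
\[\int_\Sigma\la\overline P\wedge P\ra=-4\pi\ii\,\re\big(J+\la\overline\ell,B\ra\big).\]
So $A(P)=-\re(J+\la\overline\ell,B\ra)=\re F+\re\la\ell-\overline\ell,B\ra$, which is (\ref{eqn:AF}).
\end{proof}

The \emph{complexified action} is the holomorphic function
\[S_k(\tau,\tau',\ell)=\tfrac12\Big(F(\tau,\ell)+\overline{F(\tau',\overline\ell)}\Big)\]
on $\mathcal{T}\times\overline{\mathcal{T}}\times V_\CC^g$. By part (a) below, eliminating $\ell$ from $S_k$ gives the analytic continuation of $E_k$ off the diagonal $\tau=\tau'$.

\begin{Cor}\label{Cor:saddle}
\leavevmode
\begin{enumerate}
 \item[(a)] For fixed $\tau$, the function $\re F(\tau,\cdot\,)$ on $V^g$ is a quadratic polynomial whose Hessian is nondegenerate of index $g$. At its critical point we have $P=\partial X$ and $\re F=A(P)=E_k(\tau)$.
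 \item[(b)] The point $\tau$ is critical for $E_k$ if and only if $\partial X$ is a null differential.
 \item[(c)] At a critical point of $S_k$, the forms $P=P(\tau,\ell)$ and $P'=P(\tau',\overline\ell)$ are null differentials, and $\re S_k=\frac12(A(P)+A(P'))$.
\end{enumerate}
\end{Cor}
\begin{proof}
We have $B=2\pi\ii\,\Omega\ell+\mathrm{const}$, where $\Omega$ is the period matrix. By (\ref{eqn:dF}), the Hessian of $\re F$ on $V^g$ is $4\pi\im\Omega\otimes\la\,,\ra$, which is nondegenerate of index $g$. The critical point $\ell(\tau)$ is characterized by $\re B=0$. There all periods of $P$ are imaginary, so $P=\partial X$ and $dX=P+\overline P$. Hence
\[A(P)=\re F=-\re J=-\frac12\sum_i\la k_i,X\ra(p_i)=E_k(\tau).\]
This proves (a).

Now differentiate $E_k(\tau)=\re F(\tau,\ell(\tau))$. The first term of (\ref{eqn:dF}) is imaginary. So $dE_k$ is the real part of the cotangent vector given by $\la P,P\ra$, and (b) follows.

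By (\ref{eqn:dF}), a point is critical for $S_k$ if and only if $P$ and $P'$ are null and their $b$-periods satisfy $B'=-\overline B$. Then $\im B'=\im B$, while $\im\overline\ell=-\im\ell$. So the last terms of (\ref{eqn:AF}) for $P$ and for $P'$ cancel, which proves (c).
\end{proof}
\end{appendix}

\end{document}
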